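\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ASV}{\mathsf{ASV}}
\newcommand{\DS}{\mathsf{DS}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\Fork}{\mathsf{Fork}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Zero}{\mathsf{Zero}}
\newcommand{\Chk}{\mathsf{Check}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{The Adversarial Stackelberg Value of Discounted-Sum Games\\ with Several Followers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study discounted-sum games on graphs in which a leader commits to a strategy and $k$ followers answer with a Nash equilibrium. The adversarial Stackelberg value is the payoff that the leader can secure against all these equilibria. Comparing it with a threshold is the non-cooperative rational synthesis problem for discounted sums. We settle the decidability of this problem for every $k\ge 2$ and every rational discount factor $\lambda$: it is decidable if and only if $k=2$ and $1/\lambda$ is an integer. With three followers the value cannot even be approximated, whatever the discount factor. The algorithm for two followers rests on a proof that certain constants, defined by a fixed point that is not contracting, are always rational.
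\end{abstract}

\section{Introduction}

A reactive system often runs in an environment made of agents that have goals of their own. Rational synthesis~\cite{FKL10,KPV16} models this as a non-zero sum game on a graph. The system, called the \emph{leader}, announces her strategy. The other agents, called the \emph{followers}, then play a Nash equilibrium among themselves. In the \emph{adversarial}, or non-cooperative, scenario the leader has no say in the choice of the equilibrium. The best payoff that she can secure in this scenario is the \emph{adversarial Stackelberg value} ($\ASV$).

Filiot, Gentilini and Raskin~\cite{FGR20} studied this value for a single follower. For discounted sums they showed that it can be approximated to any precision. They left the exact threshold problems open, and showed that the cooperative one is at least as hard as the target discounted-sum problem~\cite{BHO15}. That problem is itself open, but it is easy when the inverse of the discount factor $\lambda$ is an integer, since discounted sums can then be compared by finite automata~\cite{BCV22}. One may therefore hope that rational synthesis with discounted sums is always solvable approximately, and is solvable exactly when $1/\lambda$ is an integer. We show that the first hope fails, and we determine for how many followers the second one holds.

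Several followers bring a new difficulty. To exclude an unwanted equilibrium, the leader must make some deviation profitable. The plays that reward this deviation may be unwanted too, and she must then exclude them by rewarding another follower. This creates chains of comparisons, of unbounded length, between the payoffs of different plays.

\paragraph{Main contributions}
We prove the following classification.

\begin{theorem}\label{thm:main}
Fix a number $k\ge2$ of followers and a rational discount factor $\lambda\in(0,1)$. The problem of deciding whether $\ASV(v)>c$ is decidable if and only if $k=2$ and $1/\lambda$ is an integer. For $k\ge 3$ it is undecidable even under the promise that $\ASV(v)\in\{0,1\}$.
\end{theorem}

First, we give the algorithm for two followers (Theorem~\ref{thm:dec}). We show that the comparisons between different plays can be summarized by finitely many real constants. These constants are defined in terms of themselves, and their iterative computation need not terminate. The main step is to prove that they are rational (Proposition~\ref{prop:rational}), which provides finite certificates for negative instances.

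Second, we show that a third follower lets the leader compose binary relations, and so simulate a context-free grammar that acts on a counter. This gives inapproximability for every $\lambda$, including $\lambda=1/2$ (Theorem~\ref{thm:three}).

Third, we prove that two followers are enough for undecidability when $1/\lambda$ is not an integer (Theorem~\ref{thm:nonint}). In that case the leader can store an arbitrary word in the payoff that she still has to collect.

The table sums up the status of the threshold problem. Our results do not settle the case of one follower with $1/\lambda\notin\N$, nor the target discounted-sum problem. We also leave open the complexity of the decidable case, and approximation for two followers with $1/\lambda\notin\N$.

\begin{center}
\begin{tabular}{c|c|c}
followers & $1/\lambda\in\N$ & $1/\lambda\notin\N$\\\hline
$1$ & decidable (Thm.~\ref{thm:dec}) & open, approximable~\cite{FGR20}\\
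$2$ & decidable (Thm.~\ref{thm:dec}) & undecidable (Thm.~\ref{thm:nonint})\\
$\ge3$ & not approximable (Thm.~\ref{thm:three}) & not approximable (Thm.~\ref{thm:three})
\end{tabular}
\end{center}

\paragraph{Closely related work}
For $\omega$-regular objectives, non-cooperative rational synthesis is decidable for any number of followers~\cite{KPV16,CFGR16}. Bruy\`ere, Grandmont and Raskin~\cite{BGR24} study undiscounted reachability costs. They prove undecidability when weights may be negative, by a reduction from multidimensional shortest-path games. For nonnegative weights they solve the case of one follower and leave the case of two followers open. Bruy\`ere, Filiot, Grandmont and Raskin~\cite{BFGR26} prove undecidability, already for one follower, when preferences are arbitrary $\omega$-automatic relations. Discounted sums with $1/\lambda\in\N$ are a special case of their setting, and Theorem~\ref{thm:dec} shows that their lower bound does not extend to it. For multiplayer discounted-sum games, the cooperative scenario is studied in~\cite{GSW15}, and the verification of a given strategy of the leader is shown in~\cite{BRB23} to be at least as hard as the target discounted-sum problem. We know of no earlier decidability or undecidability result for the adversarial synthesis problem with discounted sums and several followers.

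Our reductions start from theorems of Schmitz and Zetzsche~\cite{SZ19} and of Krob~\cite{Krob94}. Boker and Hefetz~\cite{BH23} obtained undecidability by comparing runs that have different discount factors. The gates of Section~\ref{sec:nonint} create a similar effect with a single factor. Lemma~\ref{lem:write} uses the digit algorithm of rational base number systems~\cite{AFS08}. The boxes in Lemma~\ref{lem:move} are the usual cylinders of piecewise monotone dynamics~\cite{Hof79}.

\paragraph{Structure of the paper}
Sect.~\ref{sec:prelim} contains the definitions. Sect.~\ref{sec:dec} gives the algorithm for two followers. Sect.~\ref{sec:three} and Sect.~\ref{sec:nonint} give the two undecidability results. Three routine proofs are in the appendix.

\section{Preliminaries and notations}\label{sec:prelim}

\paragraph{Arenas and games}
An \emph{arena} is a finite directed graph $(V,E)$ without dead ends, with a partition $\langle V_0,\dots,V_k\rangle$ of $V$ and weight functions $w_0,\dots,w_k:E\to\mathbb{Q}$. Player~$0$ is the leader and Players $1,\dots,k$ are the followers. We allow parallel edges; they can be removed by recording the last edge in the vertex. A \emph{play} is an infinite path and a \emph{history} is a finite one. The payoff of Player~$i$ on the play $\pi=e_0e_1\cdots$ is $\DS_i(\pi)=\sum_t\lambda^tw_i(e_t)$, and the same formula defines $\DS_i(h)$ for a history $h$. A \emph{sink} is a vertex of the leader whose only edge is a loop with zero weights. A \emph{strategy} of Player~$i$ picks an outgoing edge after every history that ends in $V_i$. Strategies are pure and may use unbounded memory.

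\paragraph{Equilibria and the Stackelberg value}
Fix an initial vertex $v$ and a strategy $\sigma_0$ of the leader. A profile of strategies of the followers is an \emph{equilibrium} if no follower can increase his payoff by changing his own strategy, with $\sigma_0$ and the other strategies unchanged. Let $\NE(\sigma_0)$ be the set of outcomes of equilibria. We define
\[
\ASV(\sigma_0)(v)=\inf_{\pi\in\NE(\sigma_0)}\DS_0(\pi)\qquad\text{and}\qquad \ASV(v)=\sup_{\sigma_0}\ASV(\sigma_0)(v).
\]
For $k=1$ equilibria are best responses, and this is the value of~\cite{FGR20}. The \emph{threshold problem} asks whether $\ASV(v)>c$ for a given rational $c$. Adding a follower who owns no vertex does not change the value.

For a history $h$ consistent with $\sigma_0$, consider the zero-sum game after $h$ in which the leader obeys $\sigma_0$, follower $i$ maximizes $\DS_i$, and the other followers minimize it. Let $\Val_i(h)$ be its value. Both sides have optimal strategies, because the game tree is finitely branching and $\DS_i$ is continuous. The next characterization is standard, see e.g.~\cite{BDS13}.

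\begin{lemma}\label{lem:ne}
For a play $\pi$ consistent with $\sigma_0$, the following are equivalent:
$(i)$ $\pi\in\NE(\sigma_0)$;
$(ii)$ $\DS_i(\pi)\ge\Val_i(h)$ for every follower $i$ and every prefix $h$ of $\pi$;
$(iii)$ $\DS_i(\pi)\ge\Val_i(he)$ for every follower $i$, every prefix $h$ of $\pi$ that ends in $V_i$, and every edge $e$ by which $i$ can leave $\pi$ after $h$.
Moreover, $\NE(\sigma_0)$ is nonempty and compact.
\end{lemma}

So $\ASV(v)>c$ holds iff some $\sigma_0$ has no equilibrium outcome with $\DS_0\le c$.

\paragraph{Games in rounds}
In our reductions some edges are marked as \emph{ticks}. A tick ends a \emph{round}, and a weight is multiplied by $\gamma^t$ when $t$ ticks precede its edge. Suppose that every round has at most $L$ edges and that $\gamma=\lambda^L$. Such a game is turned into an ordinary one as follows: record in each vertex the number $s$ of edges already taken in the round, multiply weights by $\lambda^{-s}$, and pad each round to length $L$ with forced edges of weight zero. Our rounds have a length bounded by an absolute constant, so $\gamma$ can be taken as small as we need.

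\paragraph{Demands}
Fix $\sigma_0$ in a game in rounds. After a history $h$ with $t$ ticks that ends in $V_i$, the \emph{worth} of an edge $e$ is $\gamma^{-t}(\Val_i(he)-\DS_i(h))$. The \emph{demand} $a_i$ of follower $i$ is the payoff that he must still collect, in the units of the current round, for none of his past deviations to be profitable. It starts at $-\infty$. When the play takes an edge $e$, it is updated in three steps:
\begin{enumerate}
\item if $i$ chose $e$, then $a_i$ is raised to the worth of his best other edge, if that is larger;
\item $w_i(e)$ is subtracted from $a_i$;
\item if $e$ is a tick, then $a_i$ is divided by $\gamma$.
\end{enumerate}
If condition $(iii)$ holds for $i$, then $a_i$ never exceeds the remaining payoff of $i$. If it fails, then $a_i$ tends to $+\infty$. Hence \emph{a play is an equilibrium outcome iff all demands stay bounded above along it}. For a play that enters a sink, this means that all demands are at most $0$ on arrival.

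\section{Two followers and integral discount factors}\label{sec:dec}

\begin{theorem}\label{thm:dec}
The threshold problem is decidable for two followers when $\beta=1/\lambda$ is an integer, even if $\beta$ is part of the input.
\end{theorem}

After scaling, the weights and $c$ are integers. Let $W$ be the largest absolute value of a weight and let $M=2W+1$. All payoffs lie in $(-M,M)$, and $W+\lambda M\le M$. Also, if $|a|\ge M$ and $|w|\le W$, then $\beta(a-w)$ has the sign of $a$ and absolute value greater than $M$.

We record in the vertices the integer $\beta^{|h|}(c-\DS_0(h))$, frozen as soon as it leaves $(-M,M)$. Let $F$ be the set of vertices where it is at most $-M$. The set $F$ is never left, and $\DS_0(\pi)>c$ iff $\pi$ visits $F$. So the leader wants every equilibrium outcome from the initial vertex $v_0$ to visit $F$.

\paragraph{Finite horizons}
Let $\sigma$ be a strategy of the leader from a vertex $v$. We define a vector $\nu^n(\sigma)\in\R^2$ and a finite set $\Bad^n(\sigma)\subseteq\R^2$. The vector is a lower estimate of the two values $\Val_i$ at $v$. The set gives upper estimates of the followers' payoffs on equilibrium outcomes that avoid $F$.

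Put $\nu^0(\sigma)=(-M,-M)$. Put $\Bad^0(\sigma)=\emptyset$ if $v\in F$, and $\Bad^0(\sigma)=\{(M,M)\}$ otherwise. For an edge $e$ leaving $v$, let $\sigma_e$ be the continuation of $\sigma$ after $e$, let $w(e)=(w_1(e),w_2(e))$, and put
\[
\nu^{n+1}(\sigma,e)=w(e)+\lambda\nu^n(\sigma_e),\qquad \Bad^{n+1}(\sigma,e)=w(e)+\lambda\Bad^n(\sigma_e).
\]
If $v\in V_0$, then $\nu^{n+1}(\sigma)$ and $\Bad^{n+1}(\sigma)$ are those of the edge chosen by $\sigma$. If $v\in V_i$ with $\{i,j\}=\{1,2\}$, then
\begin{gather*}
\nu_i^{n+1}(\sigma)=\max_e\nu_i^{n+1}(\sigma,e),\qquad \nu_j^{n+1}(\sigma)=\min_e\nu_j^{n+1}(\sigma,e),\\
\Bad^{n+1}(\sigma)=\bigcup_e\{x\in\Bad^{n+1}(\sigma,e)\mid x_i\ge\nu_i^{n+1}(\sigma)\}.
\end{gather*}
All these vectors lie in $[-M,M]^2$. We compare vectors componentwise.

\begin{lemma}\label{lem:horizon}
Every $x\in\Bad^n(\sigma)$ satisfies $x\ge\nu^n(\sigma)$. We have $\nu^n(\sigma)\le\nu^{n+1}(\sigma)$, and every point of $\Bad^{n+1}(\sigma)$ is below a point of $\Bad^n(\sigma)$. Finally, $\ASV(\sigma)(v_0)>c$ iff $\Bad^n(\sigma)=\emptyset$ for some $n$.
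\end{lemma}

Thus the positive instances are recursively enumerable. The rest of the section provides certificates for the negative ones.

\paragraph{Winning regions}
A subgame can serve the leader in two ways. A follower may enter it with a demand, which helps her to exclude outcomes. Or she may need to give him a high value in it, in order to exclude outcomes elsewhere. A \emph{mode} $\mu\in\{+,-\}^2$ says which case applies to each follower. For $a\in\R^2$, we say that $\sigma$ \emph{wins} $(v,\mu,a)$ \emph{in $n$ steps} if
\begin{itemize}
\item $\nu_i^n(\sigma)>-a_i$ for every $i$ with $\mu_i=-$, and
\item no $x\in\Bad^n(\sigma)$ satisfies $x_i\ge a_i$ for all the $i$ with $\mu_i=+$.
\end{itemize}
For $\mu=(-,-)$ the second condition says that $\Bad^n(\sigma)$ is empty. For $q=(v,\mu)$, let $X_q^n$ be the set of those $a$ for which some $\sigma$ wins $(v,\mu,a)$ in $n$ steps. These sets increase with $n$ by Lemma~\ref{lem:horizon}. Let $X_q$ be their union. With $q_0=(v_0,(+,+))$ we have
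\begin{equation}\label{eq:goal}
\ASV(v_0)>c\quad\text{iff}\quad(-M,-M)\in X_{q_0}.
\end{equation}
The sets $X^n_q$ and $X_q$ are open and upward closed. They are also \emph{saturated}: membership does not change when a coordinate moves inside $(M,\infty)$ or inside $(-\infty,-M)$. The set $X_q^0$ is a positive Boolean combination of the tests $a_1>M$ and $a_2>M$.

For a family $Y=(Y_q)_q$ of subsets of $\R^2$ and an edge $e$ with target $u$, define
\[
e[Y]_\mu=\bigl\{a\ \big|\ \bigl(\beta(a_1-\mu_1w_1(e)),\ \beta(a_2-\mu_2w_2(e))\bigr)\in Y_{(u,\mu)}\bigr\}.
\]
Then $a\in e[X^n]_\mu$ iff, for some $\sigma_e$, the two winning conditions hold for $\nu^{n+1}(\sigma,e)$ and $\Bad^{n+1}(\sigma,e)$.

Let $R$ be the set of pairs $r=(v,s)$ where $v$ is a vertex of a follower and $s$ is a sign. For such a pair, let $i$ be the owner of $v$ and $j$ the other follower, and write points as $(a_i,a_j)$. Let $\mu^+$ and $\mu^-$ be the modes with sign $s$ for $j$ and with sign $+$, respectively $-$, for $i$. With $e$ ranging over the edges that leave $v$, put
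\begin{gather*}
A_r(Y)=\bigcup_e e[Y]_{\mu^-},\qquad B_r(Y)=\bigcap_e e[Y]_{\mu^+},\\
U_r(Y)=\{b\in\R\mid\exists\rho:\ (-\rho,b)\in A_r(Y)\text{ and }(\rho,b)\in B_r(Y)\}.
\end{gather*}
Here $\rho$ is a value that one edge provides to follower $i$ and that the other edges use as his demand. The set $U_r$ has only one dimension, and this is the only effect of the comparisons between different edges.

\begin{lemma}\label{lem:eq}
If $v\in V_0$, then $X^{n+1}_{(v,\mu)}=\bigcup_e e[X^n]_\mu$. If $r=(v,s)\in R$, then
\begin{align*}
X^{n+1}_{(v,\mu^-)}&=A_r(X^n)\cap\{a\mid a_j\in U_r(X^n)\},\\
X^{n+1}_{(v,\mu^+)}&=B_r(X^n)\cup\{a\mid a_j\in U_r(X^n)\}.
\end{align*}
\end{lemma}
\begin{proof}
The first equation is immediate. For the others we write points as $(a,b)$ and omit the superscript $n+1$. If $s=-$, the condition $\nu_j(\sigma)>-b$ holds iff it holds for every edge, so it needs no further mention.

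\emph{Mode $\mu^-$.} Let $\sigma$ win $(v,\mu^-,(a,b))$, and let $m=\nu_i(\sigma)$ be attained by the edge $e$. By Lemma~\ref{lem:horizon}, $\Bad(\sigma,e)\subseteq\Bad(\sigma)$. Hence $(-\rho,b)\in A_r$ for every $\rho<m$, and in particular $(a,b)\in A_r$. For every edge $e'$, the points of $\Bad(\sigma,e')$ with $x_i\ge m$ belong to $\Bad(\sigma)$, so $(m,b)\in B_r$. As $B_r$ is open, any $\rho$ slightly below $m$ shows that $b\in U_r$.

Conversely, let $(a,b)\in A_r$, let $\rho$ show that $b\in U_r$, and put $\rho'=\max(\rho,-a)$. Then $(-\rho',b)\in e[X^n]_{\mu^-}$ for some $e$, and $(\rho',b)\in B_r$. Let $\sigma$ use a strategy for the first fact after $e$, and strategies for the second fact after the other edges. Then $\nu_i(\sigma)>\rho'\ge-a$. A point of $\Bad(\sigma)$ either comes from $e$, or comes from another edge and has $x_i\ge\rho'$. So $\sigma$ wins $(v,\mu^-,(a,b))$.

\emph{Mode $\mu^+$.} If $(a,b)\in B_r$, combine the strategies given for the edges. If $b\in U_r$, then by the previous case some $\sigma$ wins $(v,\mu^-,(-\rho,b))$, and this $\sigma$ wins $(v,\mu^+,(a,b))$ for every $a$.

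Conversely, let $\sigma$ win $(v,\mu^+,(a,b))$. If $\nu_i(\sigma)\le a$, then all points of $\Bad(\sigma,e)$ with $x_i\ge a$ belong to $\Bad(\sigma)$, so $(a,b)\in B_r$. If $\nu_i(\sigma)>a$, then all points of $\Bad(\sigma)$ have $x_i\ge a$. So $\sigma$ wins $(v,\mu^-,(-a,b))$, and $b\in U_r$ by the previous case.
\end{proof}

\paragraph{Safe vectors and certificates}
Let $\Theta=([-M,M]\cup\{\pm\infty\})^R$. The set $U_r(X)=\bigcup_nU_r(X^n)$ is open, upward closed and saturated. So there is a vector $\theta\in\Theta$ such that $U_r(X)=(\theta_r,\infty)$ for all $r$.

For $\xi\in\Theta$, let $\Phi^\xi(Y)_q$ be the union of $X_q^0$ and of the right-hand side in Lemma~\ref{lem:eq}, with $X^n$ replaced by $Y$ and $U_r$ replaced by $(\xi_r,\infty)$. Thus $a\in\Phi^\xi(Y)_q$ is a positive Boolean combination of \emph{tests} $a_i>M$ or $a_i>\xi_r$, and of \emph{moves} $\beta a+u\in Y_{q'}$ with $u\in\Z^2$. Let $X[\xi]$ be the least fixed point of $\Phi^\xi$, which is the union of the iterates from the empty family. Its sets are open, upward closed and saturated, and they shrink when $\xi$ grows.

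Call $\xi$ \emph{rational} if its finite coordinates are. In that case we can decide whether a rational point belongs to $X[\xi]_q$. Indeed, moves do not increase denominators, and coordinates can be truncated to $[-M-1,M+1]$, so the question is a finite reachability game.

Call $\xi$ \emph{safe} if $U_r(X[\xi])\subseteq(\xi_r,\infty)$ for all $r$.

\begin{lemma}\label{lem:safe}
We have $X[\theta]=X$, and $\theta$ is safe. Every safe $\xi$ satisfies $X\subseteq X[\xi]$ and $\xi\le\theta$.
\end{lemma}
\begin{proof}
Taking unions over $n$ in Lemma~\ref{lem:eq} shows that $X$ is a fixed point of $\Phi^\theta$. An induction gives $X^n\subseteq X[\theta]$. So $X[\theta]=X$ and $\theta$ is safe. Now let $\xi$ be safe. If $X^n\subseteq X[\xi]$, then $U_r(X^n)\subseteq(\xi_r,\infty)$ for all $r$, so $X^{n+1}\subseteq\Phi^\xi(X[\xi])=X[\xi]$. Hence $X\subseteq X[\xi]$ and $(\theta_r,\infty)\subseteq(\xi_r,\infty)$.
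\end{proof}

Let $r$ be such that $\xi_r>-\infty$. Put $b_r=\xi_r$ if $\xi_r$ is finite, and $b_r=M+1$ otherwise. Write $A_r$ and $B_r$ for $A_r(X[\xi])$ and $B_r(X[\xi])$. A \emph{certificate} for $r$ is one of the following facts:
\begin{enumerate}
\item $(M+1,b_r)\notin A_r$;
\item $(M+1,b_r)\notin B_r$;
\item $(-\rho_r,b_r)\notin A_r$ and $(\rho_r,b_r)\notin B_r$, for a given real $\rho_r$.
\end{enumerate}
Each of them implies $b_r\notin U_r(X[\xi])$. Conversely, suppose that $b_r\notin U_r(X[\xi])$ and that the first two facts fail. Then $\{\rho\mid(\rho,b_r)\in B_r\}$ is neither empty nor $\R$, and by openness its endpoint $\rho_r$ satisfies the third fact. So $\xi$ is safe iff every such $r$ has a certificate.

\paragraph{Rationality of the constants}
Call a real $x$ \emph{generic} if it is irrational and $\beta^tx\notin\pm\theta_r+\Z$ for all $t\ge0$ and all finite $\theta_r$. If $x$ is generic, so are $-x$ and $x+u$ for $u\in\Z$. If $x$ is irrational, then the numbers $\beta^tx$ are distinct modulo $1$, so $\beta^Nx$ is generic for all large $N$.

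\begin{lemma}\label{lem:section}
Let $S$ be one of the sets $X_q$, $A_r(X)$, $B_r(X)$. Fix one coordinate to a rational $b$, and suppose that the resulting section of $S$ is $(\alpha,\infty)$ with $\alpha$ finite. Then $\alpha$ is rational, or $\beta^t\alpha\in\theta_{r'}+\Z$ for some $t\ge0$ and $r'\in R$. In particular $\alpha$ is not generic.
\end{lemma}
\begin{proof}
As $X=\Phi^\theta(X)$, the section is a positive Boolean combination of sections of tests and of moves. These are upward closed subsets of $\R$, so they form a chain, and the section equals one of them. If this is a test, then $\alpha=M$ or $\alpha=\theta_{r'}$. If it is a move, then for some integers $u,u'$ the number $\beta\alpha+u$ is the endpoint of the section of some $X_{q'}$ at $\beta b+u'$, and we repeat the argument there. After truncation, the fixed coordinate takes finitely many values. So either we reach a test, or the same section occurs twice. In the second case $\beta^t\alpha-\beta^{t'}\alpha\in\Z$ for some $t\ne t'$, and $\alpha$ is rational.
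\end{proof}

A \emph{constraint} on $y\in\R^m$ is a condition on two distinct coordinates $y_i,y_j$ of one of the forms
\[
(\pm y_i+u,\ \pm y_j+u')\in X_q\qquad\text{or}\qquad\pm\beta^dy_i+u>y_j,
\]
where $u,u'\in\Z$ and $d\in\N$. It defines an open subset $S$ of the plane. It is \emph{tight} at $y$ if $(y_i,y_j)$ lies on the boundary $\partial S$. A tight constraint is false. The next lemma says that generic solutions of a system of tight constraints are never locally extremal.

\begin{lemma}\label{lem:move}
Let $x\in\R^m$ have generic coordinates, and consider finitely many constraints that are tight at $x$. There are points $x'$ arbitrarily close to $x$, with $x_1'>x_1$, at which all these constraints are tight.
\end{lemma}
\begin{proof}
View the constraints as the edges of a graph on the coordinates. We only move the connected component of the first coordinate, so we may assume that the graph is connected. Fix a spanning tree.

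\emph{Step 1: boundaries.} The set $S$ of a constraint is \emph{monotone}: it becomes upward closed after its coordinates are multiplied by suitable signs $s_1,s_2$. Put $\varepsilon_S=-s_1s_2$. Call a point $P\in\partial S$ \emph{strict} if no other point of $\partial S$ shares a coordinate with it. Every open monotone set has the following properties.
\begin{enumerate}
\item[(a)] If two points of $\partial S$ share a coordinate, then the segment between them lies in $\partial S$. So strictness is a local property.
\item[(b)] If $P$ is strict and $P'\in\partial S$, then $\sgn(P_2'-P_2)=\varepsilon_S\sgn(P_1'-P_1)$.
\item[(c)] If $P$ is strict, then every number close to one coordinate of $P$ can be completed to a point of $\partial S$ close to $P$.
\end{enumerate}
To check them, take $S$ upward closed. Then the closure of $S$ is upward closed and the complement of $S$ is downward closed, which gives (a). A point strictly above a boundary point in both coordinates lies in $S$, which gives (b). For (c), and for $\eta>0$, the point $(P_1,P_2+\eta)$ lies in $S$ and the point $(P_1,P_2-\eta)$ lies outside its closure. Both facts persist when $P_1$ moves a little.

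The point $(x_i,x_j)$ is strict for each of our constraints. This is clear for the linear ones. For the others, a horizontal or vertical boundary segment through the point would cross a rational line, and so would make a generic number the endpoint of a rational section of $X_q$. This contradicts Lemma~\ref{lem:section}.

\emph{Step 2: zooming.} Let $\Gamma$ be the union of $\Z$ and of the sets $\pm\theta_r+\Z$ for finite $\theta_r$. A \emph{cell} is a connected component of $(\R\setminus\Gamma)^m$; it is an open box. Put $Z_t(y)=\beta^ty-\lfloor\beta^tx\rfloor$, coordinatewise. By genericity, $Z_t(x)$ lies in one of the finitely many cells inside $(0,1)^m$. Let $I_t$ be the set of those $y$ such that $Z_s(y)$ is in the cell of $Z_s(x)$ for all $s<t$. It is an open box around $x$, and $Z_t(I_t)\subseteq(-\beta,\beta)^m$ for $t\ge1$.

We claim that for each constraint $S$ and each $t\ge1$ there is an open set $S^{(t)}$, monotone with the same signs as $S$, such that
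\[
y\text{ satisfies }S\iff Z_t(y)\text{ satisfies }S^{(t)}\qquad\text{for all }y\in I_t,
\]
and that $S^{(t)}$ takes finitely many values as $t$ varies.

For a linear constraint, $S^{(t)}$ has the same form, with another integer $u$. As $Z_t(x)$ is on its boundary, $|u|\le\beta^d+1$. For a constraint given by $X_q$, unfold the equation $X=\Phi^\theta(X)$ $t$ times. A test at depth $s<t$ compares a coordinate of $Z_s(y)$ with an element of $\Gamma$ or with $\pm\infty$, so it is constant on $I_t$. What remains is a positive Boolean combination of conditions $(\pm Z_t(y)_i+u,\pm Z_t(y)_j+u')\in X_{q'}$, with the same signs as in $S$. By saturation we can truncate $u$ and $u'$ to $[-M-\beta,M+\beta]$. There are then finitely many such combinations. This proves the claim.

It follows that, for $y\in I_t$, the constraint $S$ is tight at $y$ iff $S^{(t)}$ is tight at $Z_t(y)$. By (a), $Z_t(x)$ gives a strict boundary point of $S^{(t)}$. The \emph{type} of $t$ consists of the cell of $Z_t(x)$ and of all the sets $S^{(t)}$. There are finitely many types.

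\emph{Step 3: exchanging two zooms.} By applying (c) along the spanning tree, we get points $y$ arbitrarily close to $x$, with $y_1>x_1$, at which the constraints of the tree are tight. Let $t(y)$ be the least $t$ such that $Z_t(y)$ is not in the cell of $Z_t(x)$. It is finite, we have $y\in I_{t(y)}$, and $t(y)\to\infty$ as $y\to x$. So we can choose two such points $y$ and $y'$, as close to $x$ as we like, for which $t=t(y)$ and $t'=t(y')$ are positive, distinct and of the same type.

Put $P=Z_t(x)$ and $P'=Z_{t'}(x)$. As $x_1$ is irrational, $P_1\ne P_1'$. By symmetry we may assume $P_1<P_1'$. Put $Q=Z_t(y)$, so that $P_1<Q_1$. All the constraints $S^{(t)}$ are tight and strict at $P$ and at $P'$, and those of the tree are tight at $Q$. Let $\varepsilon_i$ be the product of the signs $\varepsilon_S$ along the path of the tree from $1$ to $i$. By (b), for any two of the points $P,P',Q$, the sign of the difference of their $i$-th coordinates is $\varepsilon_i$ times the sign of the difference of their first coordinates.

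If $Q_1\le P_1'$, then every $Q_i$ lies between $P_i$ and $P_i'$. So $Q$ lies in the common cell of $P$ and $P'$, which contradicts the definition of $t(y)$. Hence $P_1<P_1'<Q_1$, and every $P'_i$ lies between $P_i$ and $Q_i$. The point $x'=Z_t^{-1}(P')$ therefore lies in the box spanned by $x$ and $y$, which is contained in $I_t$. It satisfies $x_1'>x_1$, and all the constraints are tight at $x'$.
\end{proof}

\begin{proposition}\label{prop:rational}
The vector $\theta$ is rational.
\end{proposition}
\begin{proof}
Suppose that some finite $\theta_{r_0}$ is irrational. We build a safe vector $\xi$ with $\xi_{r_0}>\theta_{r_0}$, which contradicts Lemma~\ref{lem:safe}.

Fix certificates for $\theta$. Regard the irrational numbers among the $\theta_r$ and the $\rho_r$ as the values of distinct unknowns, and keep the other numbers fixed. Choose $N\ge1$ such that $\beta^N$ times each of these values is generic. Let $x$ be the vector of these products, with $x_1=\beta^N\theta_{r_0}$.

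Each certificate says that one or two points are outside $A_r$ or $B_r$. Unfold these memberships with the equation $X[\xi]=\Phi^\xi(X[\xi])$, until every branch has made $N$ moves. We get positive Boolean formulas, whose shape does not depend on $\xi$, and which are false for $\xi=\theta$. Their atoms are of two kinds:
\begin{itemize}
\item tests $\pm\beta^tz+u>\xi_{r'}$ or $\pm\beta^tz+u>M$, with $1\le t<N$ and $z\in\{\rho_r,b_r,M+1\}$;
\item leaves, which say that a point with coordinates $\pm\beta^Nz+u$ and $\beta^Nb_r+u'$ belongs to some $X[\xi]_q$, with $z\in\{\rho_r,M+1\}$.
\end{itemize}
In the leaves, replace $X[\xi]$ by the fixed family $X$. The atoms are now conditions on the unknowns.

Consider an atom that is false at $x$ but is not false on a whole neighbourhood of $x$. It involves two distinct unknowns. Indeed, a test with a single unknown would hold with equality, and that unknown would be rational. For a leaf with a single unknown, a generic number would be the endpoint of a rational section, against Lemma~\ref{lem:section}. So the atom is a constraint that is tight at $x$; for a test, multiply both sides by $\beta^N$ to see this.

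Apply Lemma~\ref{lem:move} to these constraints. We get values $\theta'\in\Theta$ and $\rho'$, with $\theta'_{r_0}>\theta_{r_0}$, for which every atom that was false is still false. Let $\xi=\max(\theta,\theta')$, coordinatewise. Then $X[\xi]\subseteq X$. If $\xi_r=\theta_r$, the old certificate for $r$ is therefore valid for $\xi$. If $\xi_r=\theta_r'>\theta_r$, use the same kind of certificate with $b_r=\theta_r'$ and $\rho_r'$. Its false atoms stay false when $\theta'$ is replaced by $\xi\ge\theta'$ on the right of the tests, and when $X$ is replaced by $X[\xi]\subseteq X$ in the leaves. So its formulas are false, and the certificate is valid. Hence $\xi$ is safe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
We run two searches in parallel. The first one looks for $n$ and a strategy $\sigma$, given up to depth $n$, with $\Bad^n(\sigma)=\emptyset$. By Lemma~\ref{lem:horizon} it succeeds iff $\ASV(v_0)>c$.

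The second one looks for a rational $\xi\in\Theta$, with certificates that use rational $\rho_r$, such that $(-M,-M)\notin X[\xi]_{q_0}$. Each candidate is checked by solving finite reachability games. If this search succeeds, then $\ASV(v_0)\le c$ by Lemma~\ref{lem:safe} and~\eqref{eq:goal}. Conversely, if $\ASV(v_0)\le c$, then it succeeds with $\xi=\theta$. This vector is rational by Proposition~\ref{prop:rational}, and the endpoints $\rho_r$ of its certificates are then rational by Lemma~\ref{lem:section}.
\end{proof}

Binary search now approximates $\ASV(v_0)$ to any precision. The next section shows that this is impossible with one more follower.

\section{Three followers}\label{sec:three}

\begin{theorem}\label{thm:three}
Fix a rational $\lambda\in(0,1)$ and $k\ge3$. Given a game with $k$ followers and the promise that $\ASV(v_0)\in\{0,1\}$, it is undecidable whether $\ASV(v_0)=1$.
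\end{theorem}

\paragraph{Grammars acting on a counter}
Consider a counter with values in $\N$ and the instructions $\mathsf{inc}$, $\mathsf{dec}$ and $\mathsf{reset}$, where $\mathsf{dec}$ cannot be executed at $0$. Schmitz and Zetzsche~\cite[Theorem~1]{SZ19} prove that the following problem is undecidable: given a pushdown automaton that also operates such a counter, can it reach a given control state from counter value $0$? The sequences of instructions along the paths to that state that respect the stack form an effectively context-free language. So it is undecidable whether a context-free grammar generates a word that can be executed from $0$.

We may assume that the grammar has axiom $S$ and is in Chomsky normal form, after prefixing every word with $\mathsf{reset}$. For $m,n\in\N$, write $m\Rightarrow_Xn$ if the nonterminal $X$ generates a word that can be executed from $m$ and ends with a value at least $n$. This relation is preserved when $m$ increases or $n$ decreases. A rule $X\to YZ$ contributes the pairs such that $m\Rightarrow_Yp$ and $p\Rightarrow_Zn$ for some $p$. The three terminals contribute the pairs with $n\le m+1$, $n\le m-1$ and $n=0$, respectively. The question is whether $0\Rightarrow_S0$.

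\paragraph{Gadgets}
We build a game in rounds with three followers and $\gamma\le1/10$. Each gadget has one copy for each assignment $(i,j,l)$ of the followers to the roles \emph{input}, \emph{output} and \emph{spare}. A gadget is entered \emph{at level} $(m,n)$, where $m,n\in\{1,2,\dots,\infty\}$, if the demands on entry satisfy
\[
a_i=-\gamma^m,\qquad a_j=\gamma^n,\qquad a_l\le-1,
\]
with $\gamma^\infty=0$. The leader \emph{clears} the gadget if no equilibrium outcome extends the history that enters it. Weights that we do not mention are zero. Every follower will collect between $-1$ and $1$ in each round, and so between $-2$ and $2$ from the start of any round.

The gadget $\Test(d)$, for $d\ge-2$, is a vertex of $l$. It has a loop, which is a tick, and an edge to a sink with weight $-\gamma$ for $i$ and $\gamma^{d+2}$ for $j$. If $l$ loops $p-1$ times, then $i$ gets $-\gamma^p$ and $j$ gets $\gamma^{p+d+1}$. As $l$ always gets $0$, this is an equilibrium outcome iff $p\ge m$ and $p+d+1\le n$. Looping forever is one iff $n=\infty$. So, for finite $m$, the gadget $\Test(d)$ is cleared iff $n\le m+d$.

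The gadget $\Zero$ is a single edge to a sink, with weight $\gamma^4$ for $j$. It is cleared iff $n\le3$.

For gadgets $G,H$ and an integer $b\ge1$, the gadget $\Fork(G,H,b)$ has an entry vertex $f$ of follower $l$, a vertex $f'$ of follower $i$, and a vertex $s$ of the leader. Its edges are the following.
\begin{center}
\begin{tabular}{l|c|l}
edge & tick & weights\\\hline
$f\to G$, with roles $(i,l,j)$ & yes & $1$ for $j$\\
$f\to f'$ & no & $1$ for $i$\\
$f'\to H$, with roles $(i,j,l)$ & yes & $1$ for $l$\\
$f'\to s$ & yes & $-1$ for $j$\\
$s\to s$ & yes & \\
$s\to$ sink & yes & $-\gamma^b$ for $i$, and $\gamma^b$ for $l$
\end{tabular}
\end{center}
If the leader loops $p-b$ times at $s$, we say that she \emph{picks} $p\in\{b,b+1,\dots,\infty\}$.

\begin{lemma}\label{lem:fork}
Suppose that $\Fork(G,H,b)$ is entered at level $(m,n)$ with $m,n\ge2$, and that the leader picks $p$. Then $G$ is entered at level $(m-1,p)$, and $H$ is entered at level $(p,n-1)$. She clears the fork iff she clears both $G$ and $H$.
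\end{lemma}
\begin{proof}
The play through $s$ gives $-1$ to $j$, whose demand is nonnegative, so it is not an equilibrium outcome. This proves the last claim.

From $f'$, follower $l$ gets $\gamma^{p+1}$ through $s$ and at least $1-2\gamma$ through $H$. Follower $i$ makes this choice, so the edge $f\to f'$ is worth $\gamma^{p+1}$ to $l$. On entering $G$ the demands are thus $a_l=\gamma^p$, $a_i=-\gamma^{m-1}$ and $a_j=(\gamma^n-1)/\gamma\le-1$.

On reaching $f'$ we have $a_i\le-1$, and $a_l\le2\gamma$ because the edge to $G$ is worth at most $2\gamma$. The edge to $s$ is worth $-\gamma^{p+1}$ to $i$. On entering $H$ the demands are thus $a_i=-\gamma^p$, $a_j=\gamma^{n-1}$ and $a_l\le(2\gamma-1)/\gamma\le-1$.
\end{proof}

For a nonterminal $X$, the gadget $\langle X\rangle$ is a vertex at which the leader chooses a rule of $X$, without a tick. The rules $X\to\mathsf{inc}$, $X\to\mathsf{dec}$ and $X\to\mathsf{reset}$ lead to $\Test(1)$, $\Test(-1)$ and $\Zero$. A rule $X\to YZ$ leads to
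\[
\Fork\bigl(\Fork(\Test(2),\langle Y\rangle,3),\ \Fork(\langle Z\rangle,\Test(-2),3),\ 4\bigr).
\]
There is only one vertex $\langle X\rangle$ for each assignment of roles, so the arena is finite.

\begin{lemma}\label{lem:grammar}
Let $m\in\N$ and $n\in\N\cup\{\infty\}$. The leader can clear $\langle X\rangle$ at level $(m+3,n+3)$ iff $n$ is finite and $m\Rightarrow_Xn$.
\end{lemma}
\begin{proof}
The terminal rules behave as required. For a rule $X\to YZ$, let the leader pick $p+4$ in the outer fork, and $p_1+3$ and $p_2+3$ in the two inner forks. Here $p,p_1,p_2$ are arbitrary in $\N\cup\{\infty\}$. By Lemma~\ref{lem:fork}, the four gadgets $\Test(2)$, $\langle Y\rangle$, $\langle Z\rangle$ and $\Test(-2)$ are entered at the levels
\[
(m+1,\,p_1+3),\qquad(p_1+3,\,p+3),\qquad(p+3,\,p_2+3),\qquad(p_2+3,\,n+1).
\]
The first test is cleared iff $p_1\le m$. For finite $p_2$, the last test is cleared iff $n\le p_2$.

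If $m\Rightarrow_Xn$, the leader follows a derivation, with $p_1=m$ and $p_2=n$. She clears $\langle X\rangle$ by induction on the derivation.

Conversely, suppose that she clears $\langle X\rangle$. The occurrences of gadgets that can be reached under her strategy form a finitely branching tree. Along an infinite branch of this tree all demands would stay below $1$, which would give an equilibrium outcome. So the tree is finite, and we argue by induction on it. For a rule $X\to YZ$, the first test gives $p_1\le m$. The induction hypothesis gives that $p$ is finite with $p_1\Rightarrow_Yp$, and then that $p_2$ is finite with $p\Rightarrow_Zp_2$. The last test gives $n\le p_2$. Hence $m\Rightarrow_Xn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
At $v_0$, follower~$1$ may leave to a sink with weight $-\gamma^3$ for himself. If he does not, follower~$2$ may leave to a sink with weight $\gamma^3$ for himself. If he does not either, the play enters $\langle S\rangle$ with roles $(1,2,3)$, and it does so at level $(3,3)$. There is no tick so far. The leader receives $1$ on the two exits and $0$ everywhere else.

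Equilibria always exist. So $\ASV(v_0)=1$ if the leader can clear $\langle S\rangle$, and $\ASV(v_0)=0$ otherwise. By Lemma~\ref{lem:grammar}, the first case holds iff $0\Rightarrow_S0$. For $k>3$, add followers who own no vertex.
\end{proof}

\section{Two followers and non-integral discount factors}\label{sec:nonint}

\begin{theorem}\label{thm:nonint}
Fix a rational $\lambda\in(0,1)$ such that $1/\lambda$ is not an integer. For games with two followers, it is undecidable whether $\ASV(v_0)>0$.
\end{theorem}

\paragraph{Weighted automata}
We use Krob's theorem~\cite{Krob94}, see also~\cite{ABK22}. Given a nondeterministic finite automaton with integer weights on its transitions, it is undecidable whether there is a word on which every accepting run has positive total weight.

We may assume that the automaton has one initial state, and that every state has a transition on every letter. Add an end marker $\#$ and two terminal states $\mathsf{acc}$ and $\mathsf{rej}$. The letter $\#$ leads with weight $0$ from accepting states to $\mathsf{acc}$, and from the other old states to $\mathsf{rej}$. Call the result $\mathcal A_1$. Let $\mathcal A_2$ be obtained in the same way from an automaton with one accepting state and a loop of weight $0$ on each letter.

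Identify the letters, including $\#$, with $1,\dots,m$. Let $\Omega$ be the largest absolute value of a weight, and put $K=4^\Omega$. A transition of weight $\omega$ has \emph{factor} $\kappa=2^{\omega+\Omega}\in[1,K]$. On a word of length $n$, the product of the factors in $\mathcal A_2$ is $K_n=2^{\Omega n}$. In $\mathcal A_1$ the product is at least $2K_n$ for a run of positive weight, and at most $K_n$ for any other run.

In our game the leader first commits to a word and to a small number $\delta$. The followers then choose an automaton and a run, and $\delta$ is multiplied by the factors of this run. She wins if $\delta$ stays small in $\mathcal A_2$ and becomes large in $\mathcal A_1$.

\paragraph{Constants and conventions}
Put $C=2m+4$ and $C'=3C+K$. Choose $\gamma=\lambda^L<1/(2C')$ and write $\gamma=p/q$ in lowest terms. Our assumption on $\lambda$ gives $p\ge2$. Put
\[
B=1/\gamma,\qquad D=4KC',\qquad M=4D,\qquad H=10BD.
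\]
A \emph{digit} is a multiple of $1/q$ in $[-D,D]$. Every real in $[-D,D]$ is a sum $\sum_t\gamma^td_t$ of digits, as the greedy choice shows. The assumption $p\ge2$ is used only through the next lemma.

\begin{lemma}\label{lem:write}
Let $n\ge1$ and let $z\in[0,2m]$ be a multiple of $p^{-n}$. There are $n$ digits $d$ in $[-1,1]$ such that the successive updates $y\mapsto B(y-d)$ lead from $0$ to $z$, with all intermediate values in $[0,2)$.
\end{lemma}

Weights have three coordinates $0,1,2$, and \emph{coordinate $0$ is the opposite of the leader's weight}. We give this coordinate a demand $a_0$, which starts at $0$ and is updated like the others but never raised. It stays bounded above iff $\DS_0\le0$. Call a play \emph{bad} if all three demands stay bounded above. Then $\ASV(v_0)>0$ iff the leader has a strategy with no bad play.

A \emph{veto} is an edge to a sink with weight $-H$ on all coordinates. A follower chooses \emph{under veto} if, right after his choice and before any weight is collected, the other follower may veto. On a play without veto, every deviation at these two vertices is worth at most $-H$. Such a play will collect at least $-M>-H$ on each coordinate from any point on. We therefore ignore all deviations worth at most $-H$ when we compute demands. This does not change which plays without veto are bad. It only lowers the demands, so it is also sound for showing that a play with a veto is not bad.

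For a coordinate $r$ and a number $t$, the move $\Chk(r,t)$ leads to a sink, with weight $t$ on $r$ and weight $H$ on the two other coordinates. When all demands are at most $H$, it gives a bad play iff $a_r\le t$.

\paragraph{Gates}
Let $\{i,j\}=\{1,2\}$ and $\kappa\ge1$. At a \emph{gate} from $i$ to $j$ with factor $\kappa$, follower $j$ either enters a side game or goes on. If he goes on, then $i$ may veto. If $i$ does not, he receives $H$ and the round ends.

The side game lasts forever. In each of its rounds the leader picks a digit $d$, with weight $d$ on $j$ and $d/\kappa$ on $i$. Then $i$ picks under veto a digit $e$, with weight $e$ on coordinate $0$ and $-(\kappa-1)e/\kappa$ on $i$. On a play without veto, the sums $x_0,x_i,x_j$ collected in the side game satisfy
\begin{equation}\label{eq:side}
x_j=\kappa x_i+(\kappa-1)x_0.
\end{equation}

\begin{lemma}\label{lem:gate}
Suppose that a gate is reached with $|a_0|\le D$ and $a_j\le-M$. Let $\rho$ be the worth of the side game to $j$, and let $\rho^*=\kappa a_i+(\kappa-1)a_0$.
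\begin{enumerate}
\item We have $|\rho|\le2D$. If $\rho\ge\rho^*$, then some play of the side game is bad.
\item For every $\rho_0\in[-D,D]$ with $\rho_0<\rho^*$, the leader can play the side game so that $\rho=\rho_0$ and none of its plays is bad.
\end{enumerate}
\end{lemma}
\begin{proof}
In the side game, a veto gives less on every coordinate than any continuation without veto. So $j$ does best by never vetoing, and $\rho$ is the least value of $x_j$ over the plays without veto. Hence $|\rho|\le2D$. Going on is worth at most $-H$ to $j$, so a play without veto is bad iff $x_r\ge a_r$ for $r=0,1,2$.

For the first claim, let $i$ pick digits with sum $x_0=a_0$. Then $x_j\ge\rho\ge\rho^*$, so $x_i\ge a_i$ by~\eqref{eq:side}. Also $x_j\ge-M\ge a_j$. This play is bad.

For the second claim, let the leader play a fixed sequence of digits with sum $\rho_0$. By~\eqref{eq:side}, every play without veto has $x_0<a_0$ or $x_i<a_i$. The plays with a veto collect even less.
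\end{proof}

If the play goes on through the gate, the next round starts with the demands $Ba_0$ on coordinate $0$, $B\rho$ for $j$, and $B(a_i-H)$ for $i$. Note that $a_0+\rho^*=\kappa(a_0+a_i)$. So a gate passes the quantity $a_0+a_i$ from $i$ to $j$ and multiplies it by $B\kappa$, with a positive loss that the leader can make arbitrarily small.

\paragraph{The arena}
The game has three phases.

\emph{Start.} Follower~$1$, and then follower~$2$, may leave to a sink where the leader gets $1$ and both followers get $0$. These two plays are not bad. If both stay, all demands are $0$.

\emph{Writing.} In each round, follower~$1$ chooses under veto between going on and $\Chk(r,-C)$ for $r\in\{0,1,2\}$. If the play goes on, the leader either stops writing, or picks digits $d,e\in[-1,1]$ and ends the round with the weights $(d,-d+e,-d-e)$. The demands therefore have the form
\[
(a_0,a_1,a_2)=(z,\,-z+\delta,\,-z-\delta),
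\]
and they are updated by $z\mapsto B(z-d)$ and $\delta\mapsto B(\delta-e)$. When the leader stops, follower~$1$ chooses under veto an index $i\in\{1,2\}$, and the follower other than $i$ receives $H$. Reading then begins, without a tick, in the initial state of $\mathcal A_i$ and with \emph{carrier} $i$.

\emph{Reading.} A round in a non-terminal state $s$ with carrier $i$ has four steps.
\begin{enumerate}
\item Follower~$1$ chooses under veto between $\Chk(0,-C)$, $\Chk(i,-C)$ and going on.
\item The leader announces a letter $\ell$, with weight $\ell$ on coordinate $0$ and $-\ell$ on $i$.
\item Follower~$1$ chooses under veto a transition from $s$ on $\ell$, with target $s'$ and factor $\kappa$.
\item A gate from $i$ to $j=3-i$ with factor $\kappa$ leads to the state $s'$ with carrier $j$.
\end{enumerate}
In a terminal state only the first step takes place, without the option of going on. In $\mathsf{acc}$ there are two more options, the \emph{final checks}. They are $\Chk(0,0)$ and $\Chk(i,1)$ in $\mathcal A_1$, and $\Chk(0,0)$ and $\Chk(i,-1)$ in $\mathcal A_2$.

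The \emph{excess} of a reading round with carrier $i$ is $E=a_0+a_i$. It is not changed by step~2. Its initial value is $\delta$ in $\mathcal A_1$ and $-\delta$ in $\mathcal A_2$.

\begin{lemma}\label{lem:complete}
If there is a word on which all accepting runs have positive weight, then the leader has a strategy with no bad play.
\end{lemma}
\begin{proof}
Let $\ell_0\cdots\ell_{n-1}$ be this word followed by $\#$. The multiples of powers of $1/p$ are dense. So, by Lemma~\ref{lem:write}, the leader can write in the same number of rounds values $z$ and $\delta$ such that
\[
z=\sum_{t<n}\gamma^t\ell_t+\gamma^n\eta\quad\text{with }0<\eta<0.1,\qquad\text{and}\qquad0.6<B^nK_n\delta<0.8.
\]
During the writing phase $a_0\ge0$ and all demands exceed $-C$. She then announces $\ell_0,\dots,\ell_{n-1}$. This keeps $a_0$ in $(0,2m)$, and ends with $a_0=\eta$. At each gate she chooses $\rho_0$ so that the next excess is $\min(2,B\kappa E-\tau)$, where $\tau>0$ is a very small constant. By Lemma~\ref{lem:gate}, no play of a side game is bad.

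For $\tau$ small enough, the excess stays in $(0,2]$ in $\mathcal A_1$ and in $(-0.9,0)$ in $\mathcal A_2$. So the demand of the carrier stays in $(-C,2]$ at the start of each round, and no check at $-C$ is bad. In particular $|\rho_0|\le D$, and the demand of the other follower is at most $-M$, as Lemma~\ref{lem:gate} requires. A veto outside the side games is not bad, because $a_0\ge0$ when it occurs.

It remains to consider the final checks. Once the excess equals $2$, it keeps this value. On an accepting run of $\mathcal A_1$ the factors multiply to at least $2K_n$, so the last excess is greater than $1.1$ for small $\tau$, and $a_i>1$. In $\mathcal A_2$ we have $a_i>-0.9-\eta>-1$. In both cases $a_0>0$. So the final checks are not bad either.
\end{proof}

\begin{lemma}\label{lem:sound}
If every word has an accepting run of weight at most $0$, then every strategy of the leader has a bad play.
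\end{lemma}
\begin{proof}
Suppose that some strategy has no bad play. We only follow plays without veto.

In the writing phase, $2a_0+a_1+a_2=0$. If all demands exceed $-C$ at the start of a round, their absolute values are thus below $3C$, and they are below $H$ at the start of the next round. The checks then force them to exceed $-C$ again. So the demands stay bounded, and the leader must eventually stop writing. Let $z$ and $\delta$ be the values at that point.

Call a reading round with carrier $i$ \emph{controlled} if it starts with $|a_0|\le C'$, $|a_i|\le C'$ and $a_j\le-M$. The first reading round is controlled.

\emph{Claim. Consider a controlled round in a non-terminal state, with excess $E\le\gamma$. Whatever transition is chosen, say with factor $\kappa$, the next round is controlled and has excess $E'<B\kappa E$. Moreover, the announced letter is the unique integer nearest to $a_0$.}

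Indeed, the gate is reached with $|a_0|,|a_i|\le2C'\le D$. By Lemma~\ref{lem:gate} we have $\rho<\rho^*$, so $E'<B\kappa E\le K$. In the next round all demands are at most $2BD\le H$, and that of the former carrier is at most $-M$. The checks force $a_0$ and the demand of the new carrier to exceed $-C$. Their sum is below $K$, so both have absolute value below $C+K\le C'$. For the old value of $a_0$ and the announced letter $\ell$, this gives $|a_0-\ell|<\gamma C'<1/2$. The claim is proved.

So, as long as the excess is at most $\gamma$, the announced letters depend only on $z$, and not on the automaton or on the run.

First choose an automaton whose initial excess is at most $0$, namely $\mathcal A_1$ if $\delta\le0$ and $\mathcal A_2$ otherwise, and follow any run. By the claim, the excess stays at most $0$ and all rounds are controlled. An infinite play of this kind would be bad, so the leader eventually announces $\#$. Let $u\#$ be the announced word and $n$ its length. If $\delta>0$, the play has reached $\mathsf{acc}$ in $\mathcal A_2$, with an excess below $-B^nK_n\delta$. The final checks are not bad, so this excess is greater than $-1$. Hence, whatever the sign of $\delta$,
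\[
B^nK_n\delta<1.
\]

Now choose $\mathcal A_1$, and an accepting run on $u\#$ of weight at most $0$. Its factors $\kappa_0,\dots,\kappa_{n-1}$ are at least $1$, and their product is at most $K_n$. So $B^t\kappa_0\cdots\kappa_{t-1}\delta$ is below $\gamma$ for $t<n$, and below $1$ for $t=n$. By induction with the claim, the excess in round $t$ is at most this number, the leader announces $u\#$ again, and the followers can follow the run. The play reaches $\mathsf{acc}$ in a controlled round with $a_0+a_i<1$. Then $a_0\le0$ or $a_i\le1$, so one of the final checks is bad. This is a contradiction.
\end{proof}

Lemmas~\ref{lem:complete} and~\ref{lem:sound} prove Theorem~\ref{thm:nonint}. Theorem~\ref{thm:main} follows from Theorems~\ref{thm:dec}, \ref{thm:three} and~\ref{thm:nonint}.

\begin{thebibliography}{10}

\bibitem{AFS08}
S.~Akiyama, C.~Frougny, and J.~Sakarovitch.
\newblock Powers of rationals modulo 1 and rational base number systems.
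\newblock {\em Israel J. Math.}, 168:53--91, 2008.

\bibitem{ABK22}
S.~Almagor, U.~Boker, and O.~Kupferman.
\newblock What's decidable about weighted automata?
\newblock {\em Inf. Comput.}, 282:104651, 2022.

\bibitem{BCV22}
S.~Bansal, S.~Chaudhuri, and M.~Y. Vardi.
\newblock Comparator automata in quantitative verification.
\newblock {\em Log. Methods Comput. Sci.}, 18(3), 2022.

\bibitem{BH23}
U.~Boker and G.~Hefetz.
\newblock On the comparison of discounted-sum automata with multiple discount factors.
\newblock In {\em FoSSaCS}, 2023.

\bibitem{BHO15}
U.~Boker, T.~A. Henzinger, and J.~Otop.
\newblock The target discounted-sum problem.
\newblock In {\em LICS}, pages 750--761, 2015.

\bibitem{BRB23}
L.~Brice, J.-F. Raskin, and M.~van~den Bogaard.
\newblock Rational verification for {N}ash and subgame-perfect equilibria in graph games.
\newblock In {\em MFCS}, 2023. Full version: arXiv:2301.12913.

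\bibitem{BDS13}
T.~Brihaye, J.~De~Pril, and S.~Schewe.
\newblock Multiplayer cost games with simple {N}ash equilibria.
\newblock In {\em LFCS}, pages 59--73, 2013.

\bibitem{BFGR26}
V.~Bruy\`ere, E.~Filiot, C.~Grandmont, and J.-F. Raskin.
\newblock An automata-based approach to games with $\omega$-automatic preferences.
\newblock arXiv:2602.08549, 2026.

\bibitem{BGR24}
V.~Bruy\`ere, C.~Grandmont, and J.-F. Raskin.
\newblock As soon as possible but rationally.
\newblock In {\em CONCUR}, 2024. Full version: arXiv:2403.00399.

\bibitem{CFGR16}
R.~Condurache, E.~Filiot, R.~Gentilini, and J.-F. Raskin.
\newblock The complexity of rational synthesis.
\newblock In {\em ICALP}, pages 121:1--121:15, 2016.

\bibitem{FGR20}
E.~Filiot, R.~Gentilini, and J.-F. Raskin.
\newblock The adversarial {S}tackelberg value in quantitative games.
\newblock In {\em ICALP}, 2020.

\bibitem{FKL10}
D.~Fisman, O.~Kupferman, and Y.~Lustig.
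\newblock Rational synthesis.
\newblock In {\em TACAS}, pages 190--204, 2010.

\bibitem{GSW15}
A.~Gupta, S.~Schewe, and D.~Wojtczak.
\newblock Making the best of limited memory in multi-player discounted sum games.
\newblock In {\em GandALF}, pages 16--30, 2015.

\bibitem{Hof79}
F.~Hofbauer.
\newblock On intrinsic ergodicity of piecewise monotonic transformations with positive entropy.
\newblock {\em Israel J. Math.}, 34:213--237, 1979.

\bibitem{Krob94}
D.~Krob.
\newblock The equality problem for rational series with multiplicities in the tropical semiring is undecidable.
\newblock {\em Int. J. Algebra Comput.}, 4(3):405--425, 1994.

\bibitem{KPV16}
O.~Kupferman, G.~Perelli, and M.~Y. Vardi.
\newblock Synthesis with rational environments.
\newblock {\em Ann. Math. Artif. Intell.}, 78(1):3--20, 2016.

\bibitem{SZ19}
S.~Schmitz and G.~Zetzsche.
\newblock Coverability is undecidable in one-dimensional pushdown vector addition systems with resets.
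\newblock In {\em Reachability Problems}, 2019. arXiv:1906.07069.

\end{thebibliography}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:ne}}

If $(ii)$ fails for $i$ and $h$, then follower $i$ gains by switching at $h$ to an optimal strategy. So $(i)$ implies $(ii)$. Next, $(ii)$ implies $(iii)$ because $\Val_i(h)\ge\Val_i(he)$ when $h$ ends in $V_i$. Assume $(iii)$. Let the followers follow $\pi$ and, if follower $i$ is the first to leave it, let the others switch to an optimal joint strategy against him. This is an equilibrium with outcome $\pi$.

Condition $(ii)$ is closed, so $\NE(\sigma_0)$ is compact. Finally, let each follower $i$ always choose an edge that maximizes $\Val_i$. Along the resulting play every $\Val_i$ is nondecreasing and converges to $\DS_i$. So this play satisfies $(ii)$.\qed

\subsection{Proof of Lemma~\ref{lem:horizon}}

For a history $g$ of length at most $n$ consistent with $\sigma$, define $\Val_i^n(g)$ like $\Val_i(g)$, but in the game cut at depth $n$, where a history $h$ of length $n$ pays $\DS_i(h)-\lambda^nM$. Call such a history $h$ a \emph{candidate} if it is consistent with $\sigma$, avoids $F$, and satisfies
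\[
\DS_i(h)+\lambda^nM\ge\Val_i^n(g)\qquad\text{for }i=1,2\text{ and every prefix }g\text{ of }h.
\]
By induction on $n$, the number $\nu_i^n(\sigma)$ is $\Val_i^n$ at the root, and $\Bad^n(\sigma)$ is the set of vectors $(\DS_i(h)+\lambda^nM)_{i=1,2}$ of the candidates $h$. In the induction step, note that for a follower who does not own the root, the inequality at the root follows from the inequality after the first edge. This gives the first claim.

Since $W+\lambda M\le M$, the number $\Val_i^n(g)$ increases with $n$, and its limit is $\Val_i(g)$. For the same reason, $\DS_i(h)+\lambda^{|h|}M$ decreases along a play $\pi$, and its limit is $\DS_i(\pi)$. Hence every prefix of a candidate is a candidate, and the second claim follows.

By Lemma~\ref{lem:ne}$(ii)$, a play is then an equilibrium outcome that avoids $F$ iff all its prefixes are candidates. By K\"onig's lemma, such a play exists iff there are candidates of every length. This is the last claim.\qed

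\subsection{Proof of Lemma~\ref{lem:write}}

We work backwards from $z_n=z$. Suppose that $z_{t+1}=N/p^{t+1}$ with $N\in\N$. As $p$ and $q$ are coprime, there is $e\in\{0,\dots,q-1\}$ such that $q$ divides $N+ep^t$. Put $d_t=e/q$ and
\[
z_t=\gamma z_{t+1}+d_t=\frac{N+ep^t}{q\,p^t}.
\]
Then $z_t$ is a multiple of $p^{-t}$, and $z_{t+1}=B(z_t-d_t)$. Since $2m\gamma<1$, we have $z_t\in[0,2)$. In particular $z_0\in\{0,1\}$. Replacing $d_0$ by $d_0-z_0\in[-1,1]$ makes the sequence start at $0$.\qed

\end{document}
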